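\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title{Finite-Width Neurodynamics of Chaotic Deep Networks:\\
Mean-Field Geometry Holds Uniformly up to Depth $\sqrt n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mean-field theory predicts the metric, curvature and distances of an input manifold after $L$ random layers of width $n$. At a fixed input, its errors are governed by $L/n$. We ask when it describes the entire manifold in a single network. For sigmoid networks in the chaotic regime with $\log n\ll L\ll n$, we prove that it does so if and only if $L=o(\sqrt n)$, and we find the worst errors with exact constants. The largest logarithmic distortion of the metric is asymptotic to an explicit multiple of $L/\sqrt n$. When $L/\sqrt n\to\tau$, the largest squared curvature exceeds its mean-field value by an explicit multiple of $\tau^2$, and the largest error in the distance law converges to an explicit function of $\tau$. The prediction that separated inputs become equally spaced lasts longer, and holds if and only if $L=o(n)$. In the chaotic regime, this answers the finite-size question raised by Amari, Karakida and Oizumi.
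\end{abstract}

\section{Introduction}

Statistical neurodynamics describes a random network by replacing averages over neurons with expectations. Poole et al.\ (2016) followed a curve through a deep network in this way. They found a chaotic regime in which its length grows exponentially while its curvature settles at a constant. Amari, Karakida \& Oizumi (2018) treated manifolds of any dimension and derived three laws: the metric changes conformally, the curvature converges, and the distance between distinct inputs tends to one common value. They pointed out that a continuum cannot be equally spaced in finite dimension, and left open the finite-size effect that removes this contradiction.

Much has since been learned about finitely many inputs fixed in advance. There the relevant parameter is the ratio $L/n$ of depth to width (Hanin \& Nica, 2020; Roberts, Yaida \& Hanin, 2022; Hanin, 2022; Li, Nica \& Roy, 2022). Closest to our setting, Caesar (2026) uses a perturbation expansion to compute the drift and variance of the random walk performed by the logarithmic distance of two nearby inputs. That paper also observes that part of the variance is shared by all pairs.

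Less is known for all inputs at once. Quantitative functional limit theorems keep the depth fixed (Favaro et al., 2023). A recent uniform kernel bound for smooth activations needs a width exponential in the depth (Zhou et al., 2026). For ReLU networks, which have no chaotic regime, polynomial widths suffice for uniform kernel bounds (Buchanan, Gilboa \& Wright, 2021) and for estimates of the Lipschitz constant (Dirksen et al., 2025). We know of no earlier result that gives the depth at which the three laws cease to hold uniformly.

We have three main results, one for each law. First, the extreme stretching, volume change and departure from conformality are all of logarithmic size $L/\sqrt n$, with explicit constants (Theorem 1). The reason is that the random walks attached to two inputs move together until the inputs separate, so the family behaves like a branching random walk. Second, the curvature law fails at the same depth for another reason: somewhere on the manifold, a single neuron makes a macroscopic contribution (Theorem 2). Third, we find the limit of the largest error in the distance law (Theorem 3).

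Finally we return to the contradiction. Equal spacing does hold simultaneously for all pairs that are not exponentially close, as long as $L=o(n)$. It is impossible when $L$ is of order $n$ (Theorem 4).

\section{Random layered network and its mean-field limit}

The input space is $X=[0,1]^d$ with $d$ fixed. Put $x^0=x$ and
\[
x^t=\varphi(W^tx^{t-1}+b^t)\in\mathbb R^n,\qquad t=1,\dots,L .
\]
Weights and biases are independent centred Gaussians. The weights have variance $\sigma^2/n$ ($\sigma^2/d$ in the first layer) and the biases have variance $\sigma_b^2>0$. The function $\varphi$ is smooth and bounded with bounded derivatives, and $\varphi'$ is positive, even and nonincreasing on $[0,\infty)$. The error function, $\tanh$ and the logistic function all qualify.

Put $\psi=\sigma\varphi$, $h^0=(\sigma x/\sqrt d,\sigma_b)$ and $h^t=(\sigma x^t/\sqrt n,\sigma_b)$. Then
\[
h^{t+1}=\big(\psi(u_1)/\sqrt n,\dots,\psi(u_n)/\sqrt n,\ \sigma_b\big),\qquad u_i=w_i^{t+1}\cdot h^t,
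\]
with independent standard Gaussian vectors $w_i^{t+1}$. We write $\av{\cdot}$ for the average over $i$, and $\cF_t$ for the $\sigma$-field of the first $t$ layers. Almost surely every $h^t$ is an embedding. Let $J_t$ be its Jacobian. The activity, metric and squared distance are
\[
q_t=|h^t(x)|^2,\qquad g_t=J_t^{\top}J_t,\qquad D_t(x,x')=|h^t(x)-h^t(x')|^2 .
\]

Hats denote mean-field quantities. They belong to the infinite network $\hat h^0=h^0$, $\hat h^{t+1}=(\psi(\hat u),\sigma_b)\in L^2\oplus\mathbb R$, where $\hat u$ is the centred Gaussian field with covariance $\hat h^t(x)\cdot\hat h^t(x')$. This network obeys the same recursions, with expectations in place of $\av{\cdot}$.

For $u\sim N(0,q)$ define
\[
Q(q)=\sigma_b^2+\E\psi(u)^2,\qquad \chi_1(q)=\E\psi'(u)^2,\qquad \chi_2(q)=\E\psi''(u)^2 .
\]
The standard facts that follow are checked in Appendix I. The map $Q$ has a unique fixed point $\bar q$, and $\alpha=Q'(\bar q)\in(0,1)$. We assume the \emph{chaotic regime}
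\[
\chi:=\chi_1(\bar q)>1 .
\]
The distance law is $\xi(D)=\E(\psi(u)-\psi(u'))^2$, where $u,u'$ are centred jointly Gaussian with variances $\bar q$ and $\E(u-u')^2=D$. It is increasing, $\xi(0)=0$ and $\xi'(0)=\chi$. It has a fixed point $\bar D>0$ with $\xi'(\bar D)<1$ that attracts $(0,4\bar q]$.

Except in Section 7 we let $n\to\infty$ with
\[
L/\log n\to\infty,\qquad L/n\to0,
\]
and we put
\[
\tau_n=L/\sqrt n,\qquad H=\tfrac d2\log\chi .
\]
Constants $c,C>0$ and $\rho\in(0,1)$ may change between lines. All error terms are uniform in the inputs, and all limits in the theorems are in probability.

\section{Propagation of activities and directions}

We treat tangent vectors and pairs of points together. A \emph{chord} is a triple $(x,s,v)$ with $s\ge0$, $|v|=1$ and $x,x+sv\in X$. Put
\[
c_t=\int_0^1J_t(x+\theta sv)v\,d\theta,\qquad e_t=\frac{c_t}{|c_t|},\qquad \delta_t=s|c_t|,\qquad p_t=e_t\cdot h^t(x).
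\]
Then $\delta_t^2=D_t(x,x+sv)$, and $s=0$ gives a tangent vector. With $z_i=w_i^{t+1}\cdot e_t$ and $\Phi=z\int_0^1\psi'(u+\theta\delta_tz)\,d\theta$, we have exactly
\begin{equation}\label{exact}
S_{t+1}:=\frac{|c_{t+1}|^2}{|c_t|^2}=\av{\Phi^2},\qquad \sqrt{S_{t+1}}\,p_{t+1}=\av{\psi(u)\Phi}.
\end{equation}

The \emph{sampling error} of an average over layer $t$ is its deviation from its expectation given $\cF_{t-1}$. For given chords and a given frame, let $\eta_t$ be the largest absolute sampling error among the finitely many averages that we use. Appendix II gives an event $\cE$, of probability tending to one, on which for all chords and frames simultaneously
\begin{equation}\label{good}
\sum_{t\le L}\eta_t^2\le\eps^2,\qquad |z_i|\le C\sqrt L,\qquad c\le S_t\le C,
\end{equation}
where $\eps=C_0\sqrt{L/n}$. It is essential that $\eps^2$ bounds the whole sum and not just each term.

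We work on $\cE$ from now on. Put $\tilde\eta_t=\sum_{k\le t}\rho^{t-k}\eta_k$, so that $\sum_t\tilde\eta_t^2\le C\eps^2$. The estimates derived in this section also hold for the infinite network, with $\eta_t=\eps=0$.

Since $\log Q$ is a strict contraction as a function of $\log q$ on the range of $q_t$ (Appendix I),
\begin{equation}\label{act}
|q_t-\bar q|\le C(\rho^t+\tilde\eta_t).
\end{equation}
Given $\cF_t$, the pair $(u,z)$ is Gaussian with variances $q=q_t$ and $1$ and covariance $p=p_t$. Gaussian integration by parts in \eqref{exact} gives
\begin{equation}\label{step}
\begin{aligned}
S_{t+1}&=S(q,p)+O(\delta_t+\eta_{t+1}),\qquad S(q,p):=\chi_1(q)+2\chi_1'(q)p^2,\\
\sqrt{S_{t+1}}\,p_{t+1}&=Q'(q)p+O(\delta_t+\eta_{t+1}).
\end{aligned}
\end{equation}

We show that the radial component $p_t$ decays. Regressing $z$ on $u$ gives
\[
S(q,p)=(1-p^2/q)\chi_1(q)+(p/q)^2\,\E[u^2\psi'^2].
\]
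Also $(qQ')^2=(\E[u\psi\psi'])^2\le Q\,\E[u^2\psi'^2]$. Hence $SQ-p^2Q'^2\ge(1-p^2/q)\chi_1Q$. Put $r_t=|p_t|/\sqrt{q_t-p_t^2}$, whose denominator is at least $\sigma_b$. We obtain
\[
r_{t+1}\le\Big(\frac{qQ'(q)^2}{\chi_1(q)Q(q)}\Big)^{1/2}r_t+C(\delta_t+\eta_{t+1}).
\]
At $\bar q$ the coefficient is $\alpha/\sqrt\chi<1$. By \eqref{act} it is at most $\rho$ after a bounded number of layers. Therefore
\begin{equation}\label{rad}
|p_t|+|S_{t+1}-\chi|\le C\Big(\rho^t+\tilde\eta_{t+1}+\sum_{k\le t}\rho^{t-k}\delta_k\Big).
\end{equation}

\begin{lemma}\label{short}\upshape
There is $\delta_*>0$ with the following property. Call a chord \emph{short before $T$} if $\delta_t\le\delta_*$ for all $t<T$. For such a chord and $t\le T\le L$,
\[
\Big|\log\frac{|c_T|^2}{|c_t|^2}-(T-t)\log\chi\Big|\le C\big(\rho^t+\delta_T+\eps\sqrt{T-t}\big).
\]
\end{lemma}

\begin{proof}
For small $\delta_*$, \eqref{rad} gives $S_k\ge(1+\chi)/2$ for all $k\le T$ beyond a fixed layer. Since $S_k\ge c$ always, $\sum_{k\le T}\delta_k\le C\delta_T$. Now sum \eqref{rad} and apply the Cauchy--Schwarz inequality to the $\tilde\eta_k$.
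\end{proof}

Tangent vectors are always short, and $\tau_n=o(L)$. Thus
\begin{equation}\label{crude}
|J_t(x)v|^2=\chi^te^{O(1+\tau_n)}=\chi^te^{o(L)}\qquad(t\le L).
\end{equation}

We also need a rough bound on the curvature vector $a_t=\partial_v^2h^t/|J_tv|^2$. With $y_i=w_i^{t+1}\cdot a_t$, the chain rule gives
\begin{equation}\label{curv}
S_{t+1}\,(a_{t+1})_i=n^{-1/2}\big(\psi'(u_i)y_i+\psi''(u_i)z_i^2\big).
\end{equation}
Here
\begin{equation}\label{yy}
\av{\psi'^2y^2}=\chi_1(q_t)|a_t|^2+2\chi_1'(q_t)(a_t\cdot h^t)^2+O\big(\eps(1+|a_t|)^2\big),
\end{equation}
and $\chi_1'\le0$. As $\sqrt\chi/\chi<1$, after a bounded number of layers
\begin{equation}\label{abound}
|a_{t+1}|\le\rho|a_t|+C+C\av{z^4}^{1/2}.
\end{equation}
Before that, the same bound holds with $C$ for $\rho$. By \eqref{good}, $\av{z^4}\le CL$, and in the infinite network this average is $3$. So $|a_t|\le C\sqrt L$. Polarization and \eqref{crude} bound the second derivative of $h^t$ by $\chi^te^{o(L)}$, whence
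\begin{equation}\label{taylor}
|J_t(x')v-J_t(x)v|\le\chi^{t/2}e^{o(L)}\,|x-x'|\,|J_t(x)v| .
\end{equation}

For $\gamma>0$, let $\cN_\gamma$ be a deterministic net of pairs $(x,O)$, with $O$ an orthogonal $d\times d$ matrix. Its mesh is $\chi^{-L/2}e^{-\gamma L}$ in $x$ and $e^{-\gamma L}$ in $O$, and
\[
\log|\cN_\gamma|\le(H+C\gamma)L .
\]
By \eqref{crude} and \eqref{taylor}, moving $(x,O)$ to a neighbouring net point changes every vector $J_t(x)Ov$, $t\le L$, by a relative amount at most $e^{-\gamma L/2}$. This is smaller than any power of $1/n$.

We turn to pairs that are far apart. The state $\Gamma_t=(q_t(x),q_t(x'),D_t(x,x'))$ lies in the compact set of Gram data of two bounded vectors with last coordinate $\sigma_b$. It obeys $\Gamma_{t+1}=\cT(\Gamma_t)+O(\eps)$, where $\cT$ is the mean-field map. Put $\bar\Gamma=(\bar q,\bar q,\bar D)$.

\begin{lemma}\label{stable}\upshape
Fix $b>0$. Uniformly over states $\Gamma$ with $D\ge b$, we have $\cT^k(\Gamma)\to\bar\Gamma$. A sequence that starts within $o(1)$ of $\Gamma$ and follows $\cT$ with errors $o(1)$ per step stays within $o(1)$ of $\cT^k(\Gamma)$ for all $k$.
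\end{lemma}

\begin{proof}
The Jacobian of $\cT$ at $\bar\Gamma$ is triangular with eigenvalues $\alpha,\alpha,\xi'(\bar D)$. So $\cT$ contracts near $\bar\Gamma$ in a suitable norm, and the basin of $\bar\Gamma$ is open.

An orbit that starts with $D>0$ keeps $D>0$. It cannot have $D\to0$, because \eqref{rad}, whose derivation applies to any initial pair, would then give $S_t\to\chi>1$. It therefore has a limit point $(\bar q,\bar q,D)$ with $D>0$. That point is in the basin, and hence so is the orbit.

By compactness, all orbits starting with $D\ge b$ enter the contracting neighbourhood within a bounded time. The second claim follows from continuity before that time and contraction after it.
\end{proof}

Fix $\gamma>0$. We call $x,x'$ \emph{separated at layer $t\le L$} if $|x-x'|^2\ge\chi^{\gamma L-t}$.

\begin{lemma}\label{sep}\upshape
If $x,x'$ are separated at layer $t$, then $\Gamma_t=\bar\Gamma+o(1)$. Moreover, unit tangent vectors $e_t$ at $x$ and $e_t'$ at $x'$ have inner products $o(1)$ with each other and with both $h^t(x)$ and $h^t(x')$.
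\end{lemma}

\begin{proof}
Note that $t\ge\gamma L-C$. The chord from $x$ to $x'$ is not short before $T=t-\lfloor\gamma L/2\rfloor$, since Lemma \ref{short} would give $D_T\to\infty$. By Lemma \ref{stable}, $\Gamma_k=\bar\Gamma+o(1)$ for $k\ge t-\gamma L/4$.

For these $k$, \eqref{rad} gives $p_k=o(1)$ and $S_{k+1}=\chi+o(1)$ for both tangent vectors. Also $\E[\psi'(u)\psi'(u')]=\xi'(\bar D)+o(1)$. Integrate by parts in $z$ in the expectations of $\psi'(u)z\psi(u')$ and $\psi'(u)\psi'(u')zz'$. This gives
\begin{align*}
\sqrt\chi\;e_{k+1}\cdot h^{k+1}(x')&=\xi'(\bar D)\,e_k\cdot h^k(x')+o(1),\\
\chi\;e_{k+1}\cdot e_{k+1}'&=\xi'(\bar D)\,e_k\cdot e_k'+O\big(|e_k\cdot h^k(x')|\big)+o(1).
\end{align*}
Both recursions contract. The remaining inner product is symmetric to the first.
\end{proof}

\section{Distortion of metric}

By \eqref{rad}, $\hat g_{t+1}=(\chi+O(\rho^t))\hat g_t$ as quadratic forms. This is the conformal law. In the first few layers the radial term of \eqref{step} causes a bounded distortion even at infinite width. We therefore compare $g_L$ with $\hat g_L$, through the eigenvalues
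\[
\lambda_1(x)\ge\dots\ge\lambda_d(x)\qquad\text{of}\qquad\hat g_L(x)^{-1}g_L(x).
\]

Fix $\mu_1\ge\dots\ge\mu_d$, not all zero, and put $\mu_+=\sum_j\mu_j$. For an orthogonal matrix $O$, let $J_t(x)O=E_tR_t$ be the Gram--Schmidt factorization, and put
\[
\Lambda(x,O)=\sum_j\mu_j\log\frac{(R_L)_{jj}^2}{(\hat R_L)_{jj}^2}.
\]
The product of the first $k$ ratios is the ratio of the determinants of $g_L$ and $\hat g_L$ on the span of the first $k$ columns of $O$. It is at most $\lambda_1\cdots\lambda_k$. Equality holds for $k=d$, and it holds for all $k$ on the flag of eigenvectors. Summation by parts gives
\begin{equation}\label{flag}
\sum_j\mu_j\log\lambda_j(x)=\max_O\Lambda(x,O).
\end{equation}

We next approximate $\Lambda$ by a martingale. In this section $p_t=E_t^\top h^t$ and $z_i=E_t^\top w_i^{t+1}$ are $d$-vectors, and $z_{(j)}$ is the $j$-th component of $z$. The matrix form of \eqref{step} is
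\[
\mathsf S_{t+1}:=\av{\psi'^2zz^\top}=\chi_1(q_t)I+2\chi_1'(q_t)p_tp_t^\top+\eta^S_{t+1},\qquad q_{t+1}=Q(q_t)+\eta^q_{t+1},
\]
where $\eta^S,\eta^q$ are signed sampling errors and $cI\le\mathsf S_{t+1}\le CI$. If $\mathsf S_{t+1}=U^\top U$ is the Cholesky factorization, then
\[
R_{t+1}=UR_t,\qquad p_{t+1}=Q'(q_t)U^{-\top}p_t+O(\eta_{t+1}).
\]

The error-free map of $(q,p)$ is smooth, with Jacobian $\mathrm{diag}(\alpha,\alpha\chi^{-1/2}I)$ at $(\bar q,0)$. The finite and infinite networks start from the same state. By \eqref{act} and \eqref{rad}, after a bounded time both stay in a neighbourhood where the map contracts. Hence
\[
|q_t-\hat q_t|+|p_t-\hat p_t|\le C\tilde\eta_t .
\]
The function $G(\mathsf S)=\sum_j\mu_j\log U_{jj}^2$ has differential $\chi^{-1}\sum_j\mu_j\,d\mathsf S_{jj}$ at $\chi I$. Put $\nu_t=\tilde\eta_{t+1}(\tilde\eta_{t+1}+\rho^t)$. Taylor's formula gives
\begin{align*}
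G(\mathsf S_{t+1})-G(\hat{\mathsf S}_{t+1})&=\frac1\chi\Big[\sum_j\mu_j(\eta^S_{t+1})_{jj}+\mu_+\chi_1'(\bar q)(q_t-\hat q_t)\Big]+O(\nu_t),\\
q_{t+1}-\hat q_{t+1}&=\alpha(q_t-\hat q_t)+\eta^q_{t+1}+O(\nu_t).
\end{align*}
By \eqref{good}, $\sum_t\nu_t=O(\eps)$. Summing the second line gives
\[
(1-\alpha)\sum_{t<L}(q_t-\hat q_t)=\sum_{t\le L}\eta_t^q+O(\eps).
\]

Define
\begin{gather*}
A(u)=\frac{\psi'(u)^2}{\chi},\qquad B(u)=A(u)+\frac{\chi_1'(\bar q)\,\psi(u)^2}{\chi(1-\alpha)},\\
Y=A(u)\sum_j\mu_j(z_{(j)}^2-1)+\mu_+B(u).
\end{gather*}
Let $Z_t(x,O)$ be $\sqrt n$ times the signed sampling error of $\av Y$ in layer $t$. Summing the first line now yields
\begin{equation}\label{mart}
\sqrt n\,\Lambda(x,O)=M(x,O)+O(\sqrt L),\qquad M=\sum_{t\le L}Z_t .
\end{equation}

The conditional covariance of $Z_t$ at two points is a continuous function of a Gram matrix. If $x,x'$ are separated at layer $t-1$, Lemma \ref{sep} makes $z$, $z'$ and $(u,u')$ independent in the limit. Then, for any two frames,
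\begin{equation}\label{incr}
\E\big[(Z_t(x,O)-Z_t(x',O'))^2\mid\cF_{t-1}\big]=2V(\mu)+o(1),
\end{equation}
where
\[
V(\mu)=2|\mu|^2\,\E A(u)^2+\tfrac12\mu_+^2\,\E\big(B(u)-B(u')\big)^2 .
\]
Here $u,u'$ have variances $\bar q$ and $\E(u-u')^2=\bar D$. The fluctuation shared by all inputs does not enter $V$.

\begin{theorem}\label{metric}\upshape
For all $\mu_1\ge\dots\ge\mu_d$,
\[
\frac{\sqrt n}{L}\,\max_{x\in X}\sum_j\mu_j\log\lambda_j(x)\ \longrightarrow\ \beta(\mu):=\sqrt{d\,V(\mu)\log\chi}.
\]
\end{theorem}

\begin{proof}
Write $V=V(\mu)$ and $\beta=\sqrt{2HV}$. By \eqref{flag} and \eqref{mart} we must show that $\max M/L\to\beta$. Given $\cF_{t-1}$, $Z_t$ is a normalized sum of $n$ independent, centred, uniformly subexponential variables. Thus for fixed $\theta$, on or off $\cE$,
\begin{equation}\label{mgf}
\log\E[e^{\theta Z_t}\mid\cF_{t-1}]=\tfrac12\theta^2\,\mathrm{Var}(Z_t\mid\cF_{t-1})+O(n^{-1/2}).
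\end{equation}
The same holds for fixed linear combinations of the $Z_t(x,O)$.

\emph{Upper bound.} To remove the shared fluctuation, fix distinct points $x_1,\dots,x_K$ and put $\bar Z_t=K^{-1}\sum_kZ_t(x_k,I)$. The sum $\bar M=\sum_t\bar Z_t$ has mean zero and variance $O(L)$, so it is negligible.

From layer $2\gamma L$ on, the $x_k$ are mutually separated, and any $x$ is separated from all but at most one of them. By \eqref{incr}, on $\cE$ the conditional variances of $Z_t(x,O)-\bar Z_t$ sum to at most $V'L$, where $V'=V+C/K+C\gamma$. The exponential supermartingale given by \eqref{mgf}, with $\theta=b/V'$, yields
\[
\Pr\big(\cE,\ M(x,O)-\bar M>bL\big)\le\exp\big(-b^2L/(2V')+o(L)\big).
\]
A union bound over $\cN_\gamma$ succeeds when $b^2>2V'(H+C\gamma)$. Passing from the net to all $(x,O)$ changes $\Lambda$ by $O(e^{-\gamma L/2})$. Let $\gamma\to0$ and $K\to\infty$.

\emph{Lower bound.} Take $O=I$ and fix $K\ge3$. Put $m=\lfloor L/K\rfloor$, $N=\lfloor\chi^{m/2}/2\rfloor$ and
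\[
\cY=\Big\{\sum_{k=1}^{K-2}(2N)^{-k}j_k:\ j_k\in\{0,\dots,N-1\}^d\Big\}\subset[0,\tfrac12]^d .
\]
Points with different prefixes $(j_1,\dots,j_k)$ are at least $\chi^{-km/2}/2$ apart. They are therefore separated, with $\gamma=1/(2K)$, from layer $(k+1)m$ on.

Fix $0<V''<V$. For $(k+1)m<t\le(k+2)m$ with $1\le k\le K-2$, let $G_t(x)$ be an $N(0,V'')$ variable attached to $t$ and to the prefix of $x$ of length $k$. All these variables are independent. For the other $t$ put $G_t=0$.

By \eqref{incr}, the conditional mean-square increments of $Z_t$ dominate those of $G_t$ on $\cE$. The comparison lemma of Appendix III gives
\[
\E\max_{\cY}M\ge\E\max_{\cY}\sum_tG_t-o(L)\ge(K-2)\sqrt{2mV''d\log N}-o(L).
\]
The last step chooses each digit greedily among $N^d$ independent $N(0,mV'')$ variables. So $M_*=\max_{\cY}M/L$ satisfies $\liminf\E M_*\ge(1-2/K)\beta$.

By \eqref{mgf} with $\theta=\pm1$, we have $\Pr(|M_*|>b)\le2e^{(C-b)L}$. Hence $M_*$ is uniformly integrable, and the upper bound gives $\E(M_*-\beta)_+\to0$. It follows that $\limsup\E(\beta-M_*)_+\le2\beta/K$. Apply Markov's inequality and let $K\to\infty$.
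\end{proof}

Put $\beta_*=\beta(1,0,\dots,0)$. The choices $\mu=(1,0,\dots,0)$ and $\mu=(0,\dots,0,-1)$ give the extreme stretchings,
\[
\max_x\log\lambda_1\sim\beta_*\frac L{\sqrt n},\qquad \min_x\log\lambda_d\sim-\beta_*\frac L{\sqrt n}.
\]
For $d\ge2$, the choice $\mu=(1,0,\dots,0,-1)$ gives the worst departure from conformality,
\[
\max_x\log\frac{\lambda_1}{\lambda_d}\sim2\sqrt{d\,\E A^2\,\log\chi}\ \frac L{\sqrt n}.
\]
At a fixed $(x,O)$, in contrast, \eqref{mart} shows that $\Lambda$ is only of order $\sqrt{L/n}$.

\section{Largest curvature of the signal manifold}

The mean-field limit of $|a_L|^2$, due to Poole et al.\ (2016), is
\[
\bar\kappa^2=\frac{3\chi_2(\bar q)}{\chi(\chi-1)} .
\]
It comes from an average of $z^4$. One neuron with $z^2$ of order $\sqrt n$ is enough to spoil such an average.

\begin{theorem}\upshape
If $L/\sqrt n\to\tau\in[0,\infty]$, then
\[
\max_{x,v}|a_L(x,v)|^2\ \longrightarrow\ \bar\kappa^2+\Big(\frac{d\,\|\psi''\|_\infty\log\chi}{\chi}\Big)^2\tau^2 .
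\]
If $\tau<\infty$, then also $\min_{x,v}|a_L|^2\to\bar\kappa^2$, and the tangential part of $a_L$ tends to zero uniformly. The same limits then hold for the extrinsic curvature.
\end{theorem}

\begin{proof}
Suppose first that $\tau<\infty$.

\emph{Large coordinates.} Put $\ell=\log n$ and $\Xi(x,v)=\sum(z_i^2-\ell^2)_+$, summed over all neurons of all layers. For fixed $(x,v)$, these $nL$ variables $z_i$ are independent standard Gaussians. For $0<\theta<1/2$,
\[
\E e^{\theta\Xi}\le\big(1+e^{-\theta\ell^2}(1-2\theta)^{-1/2}\big)^{nL}\to1 .
\]
Take a union bound over $\cN_\gamma$, with $v$ the first column of $O$. Moving to a net point changes $\Xi$ by $o(1)$. Letting $\theta\to1/2$ and $\gamma\to0$, we get
\begin{equation}\label{mass}
\max\Xi\le(2H+o(1))L
\end{equation}
with probability tending to one.

Put $\bar z=\min(|z|,\ell)$. Over all layers, $\sum(z^4-\bar z^4)\le\Xi^2+2\ell^2\Xi$. Cubic and quartic averages with $\bar z^2$ in place of $z^2$ have sampling errors $O(\ell^2\eps)=o(1)$, by Appendix II. Hence $\av{z^4}\le C$, and \eqref{abound} gives $|a_t|\le C$. Appendix II then gives $|y_i|\le C\sqrt L$. So truncation changes $\av{\psi'\psi''yz^2}$ by only $O(\sqrt L\,\Xi/n)=o(1)$.

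\emph{Recursion.} For $t\ge L/4$ we have $q_t=\bar q+o(1)$, $p_t=o(1)$ and $S_{t+1}=\chi+o(1)$. Put $m_t=a_t\cdot h^t$. Since $\E\psi\psi''=\alpha-\chi$ at $\bar q$, \eqref{curv} gives
\[
\chi m_{t+1}=\alpha m_t+\alpha-\chi+o(1).
\]
Thus $m_t=-1+o(1)$ for $t\ge L/2$.

Integration by parts gives $\av{\psi'\psi''yz^2}=\chi_1'(\bar q)m_t+o(1)$. Square \eqref{curv} and use \eqref{yy}:
\[
\chi^2|a_{t+1}|^2=\chi|a_t|^2+2\chi_1'(\bar q)(m_t^2+m_t)+3\chi_2(\bar q)+P_{t+1}+o(1),
\]
where $P_{t+1}=\av{\psi''^2(z^4-\bar z^4)}\ge0$. The term in $m_t$ is $o(1)$. Iterating from $L/2$ gives
\begin{equation}\label{spike}
|a_L|^2=\bar\kappa^2+\sum_{0\le k<L/2}\chi^{-2-k}P_{L-k}+o(1).
\end{equation}
By \eqref{mass}, the sum is at most $\chi^{-2}\|\psi''\|_\infty^2(2H\tau)^2+o(1)$. This is the upper bound. The sum is nonnegative, and at a fixed $(x,v)$ it vanishes with probability tending to one. This gives the minimum.

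For a second unit tangent $e_t'$ at $x$, the same truncation gives $\av{\psi'\psi''z^2z'}=o(1)$. Hence
\[
\chi^{3/2}\,a_{t+1}\cdot e_{t+1}'=\chi\,a_t\cdot e_t'+o(1),
\]
and the tangential part tends to zero.

\emph{Lower bound.} We may assume $\tau>0$. Fix $v$ and a small $\gamma$. Take a grid $\cY\subset[\frac14,\frac34]^d$ of points separated at layer $L-1$, with $\log|\cY|=(1-\gamma)HL+O(1)$. Consider $u$ and $z$ for the first neuron of layer $L$, and condition on $\cF_{L-1}$.

By Lemma \ref{sep}, the variables $z(x)$, $x\in\cY$, have correlations $o(1)$. Slepian's inequality states that raising correlations stochastically lowers the maximum of standard Gaussians. Comparison with an equicorrelated family therefore gives a point with $z^2\ge(2-o(1))\log|\cY|$. Since $p_{L-1}=o(1)$, a union bound gives $u^2/q_{L-1}+z^2\le(2+o(1))\log|\cY|$ throughout $\cY$. At the selected point, then, $u=o(\sqrt L)$.

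Move from this point along the input line with direction $v$, and let $r$ be arc length in layer $L-1$. By \eqref{crude}, the available length tends to infinity in both directions. We have
\[
\frac{du}{dr}=z,\qquad \frac{dz}{dr}=y-(a_{L-1}\cdot e_{L-1})z=O(\sqrt L).
\]
Fix $u_*$ with $|\psi''(u_*)|\ge(1-\gamma)\|\psi''\|_\infty$. Within arc length $o(1)$ we reach a point where $u=u_*$ and still $z^2\ge(2-o(1))(1-\gamma)HL$. There
\[
P_L\ge(1-\gamma)^4\|\psi''\|_\infty^2(2H\tau)^2-o(1).
\]
Insert this in \eqref{spike} and let $\gamma\to0$.

\emph{The case $\tau=\infty$.} Fix $b\ge1$. If $\max|a_{L-1}|\le b$, the last construction still applies. By \eqref{curv}, the first coordinate of $a_L$ at the resulting point has size at least $c\tau_n\to\infty$.

Otherwise choose an $\cF_{L-1}$-measurable $(x,v)$ with $|a_{L-1}|>b$. With probability tending to one, $\av{\psi'^2y^2}\ge cb^2$ and $\av{z^4}\le4$ there, by the law of large numbers. Then \eqref{curv} gives $|a_L|\ge cb-C$, and $b$ is arbitrary.
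\end{proof}

\section{Uniform law of distance}

The passage from infinitesimal to saturated distance is described by the Poincar\'e--Koenigs function
\[
\Psi(r)=\lim_{k\to\infty}\xi^k(r\chi^{-k}),
\]
where $\xi^k$ is the $k$-th iterate. It increases continuously and strictly from $0$ to $\bar D$. It satisfies $\Psi(\chi r)=\xi(\Psi(r))$ and $\Psi(r)=r+O(r^2)$. Put
\[
\Delta(b)=\sup_{r>0}\{\Psi(e^br)-\Psi(r)\},\qquad\Delta(\infty)=\bar D .
\]
This function is continuous and vanishes only at $b=0$.

\begin{theorem}\upshape
If $L/\sqrt n\to\tau\in[0,\infty]$, then
\[
\max_{x,x'\in X}|D_L(x,x')-\hat D_L(x,x')|\ \longrightarrow\ \Delta(\beta_*\tau).
\]
\end{theorem}

\begin{proof}
Fix a small $\gamma$. Put $m=\lfloor\gamma L\rfloor$ and $\Lambda_t(x,v)=\log(|J_tv|^2/|\hat J_tv|^2)$.

Suppose that a chord is short before $T$ in both networks, and that $m\le T-t\le2m$. Lemma \ref{short} for the infinite network gives $s^2\le C\chi^{-T}$. By \eqref{taylor}, $|c_t|=(1+o(1))|J_tv|$ in both networks. Applying Lemma \ref{short} from $t$ to $T$, we get
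\begin{equation}\label{match}
\log(D_T/\hat D_T)=\Lambda_t(x,v)+O\big(\rho^t+\sqrt\gamma\,\tau_n+\delta_T+\hat\delta_T\big)+o(1).
\end{equation}

\emph{Upper bound, $\tau<\infty$.} Apply Theorem \ref{metric} at the boundedly many depths $t\le L$ that are multiples of $m$. With probability tending to one, $\max|\Lambda_t|\le\beta_*\tau+o(1)$ at all of them. On this event and $\cE$, take any sequence of pairs. By passing to subsequences we may assume that $|x-x'|$ is bounded below or tends to zero. In the first case Lemma \ref{stable} gives $D_L-\hat D_L\to0$.

In the second case fix a small $b$. Let $T$ be the first layer with $\max(D_T,\hat D_T)\ge b$. If there is none, $|D_L-\hat D_L|\le b$. Otherwise $T\to\infty$, both distances are at most $Cb$, and we claim that
\begin{equation}\label{ratio}
|\log(D_T/\hat D_T)|\le\beta_*\tau+C(\sqrt\gamma\,\tau+\sqrt b)+o(1).
\end{equation}
If $T\ge2m$, this is \eqref{match} with $t$ a positive multiple of $m$. If $T<2m$, note that $D_t/\hat D_t\to1$ for each fixed $t$, by \eqref{step}. Apply Lemma \ref{short} from $t$ to $T$, and then let $t\to\infty$.

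By \eqref{ratio}, both distances at layer $T$ are bounded below. The activities there are $\bar q+o(1)$. Lemma \ref{stable} gives
\[
D_L=\xi^{L-T}(D_T)+o(1)=\Psi\big(\chi^{L-T}\Psi^{-1}(D_T)\big)+o(1),
\]
and likewise for $\hat D_L$. Since $\Psi^{-1}(D)=D(1+O(b))$ here,
\[
|D_L-\hat D_L|\le\Delta\big(\beta_*\tau+C\sqrt\gamma\,\tau+C\sqrt b\big)+o(1).
\]
Let $b,\gamma\to0$.

\emph{Lower bound, $\tau<\infty$.} Take $t=L-2m$, and let $v$ be the first coordinate vector. The proof of Theorem \ref{metric} supplies $x\in[0,\frac12]^d$ with
\[
\Lambda_t(x,v)=\big((1-2\gamma)\beta_*+o(1)\big)\tau_n .
\]
Given $r>0$, choose $s$ with $s^2|\hat J_L(x)v|^2=r$. Then $x+sv\in X$ for large $n$.

While the chord is short, Lemma \ref{short} bounds both squared distances at layer $j$ by $O(\chi^{j-L})$. So for a large fixed $k$, it is short before $T=L-k$ in both networks. By Lemma \ref{short}, \eqref{taylor} and \eqref{match},
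\[
\hat D_T=r\chi^{-k}e^{O(\chi^{-k/2})+o(1)},\qquad
D_T=\hat D_T\,e^{\beta_*\tau+O(\sqrt\gamma\,\tau+\chi^{-k/2})+o(1)} .
\]
The last $k$ layers apply $\xi^k$, up to $o(1)$. Let $n\to\infty$, then $k\to\infty$, then $\gamma\to0$. The difference $D_L-\hat D_L$ tends to $\Psi(e^{\beta_*\tau}r)-\Psi(r)$, and $r$ is arbitrary.

\emph{The case $\tau=\infty$.} For each fixed $k$, both distances are at most $\xi^k(4\bar q)+o(1)$. This gives the upper bound $\bar D$.

For the lower bound, use the same chord with $r=e^{-\beta_*\tau_n/2}$. It is short throughout the infinite network, and $\hat D_L\to0$. If it were short before $L-k$ in the finite network, \eqref{match} would give $D_{L-k}\to\infty$ for small $\gamma$, which is impossible. This holds for every fixed $k$, so Lemma \ref{stable} gives $D_L\to\bar D$.
\end{proof}

\section{Loss of equal spacing when $L$ is of order $n$}

The errors of the last section occur at input distances close to $\chi^{-L/2}$. Pairs that are further apart follow the theory to a much greater depth.

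\begin{theorem}\upshape
Assume only $L/\log n\to\infty$, and fix $\gamma\in(0,1)$. Then
\[
\max\big\{|D_L(x,x')-\bar D|:\ |x-x'|^2\ge\chi^{-(1-\gamma)L}\big\}\longrightarrow0
\]
if and only if $L/n\to0$.
\end{theorem}

\begin{proof}
Sufficiency is Lemma \ref{sep}.

For necessity we use a theorem of Alon (2009). Let an $N\times N$ real matrix have diagonal entries at least $1/2$ and other entries at most $r$ in absolute value, where $N^{-1/2}\le r<1/4$. Then its rank is at least $c\log N/(r^2\log(1/r))$.

Take a grid of $N\ge e^{cL}$ inputs with the stated spacing. Suppose that all their squared distances are within a small fixed $b$ of $\bar D$. Let $\mathsf D$ be the matrix of these squared distances and put $\Pi=I-\mathbf 1\mathbf 1^\top/N$. The Gram matrix of the centred outputs is $-\frac12\Pi\mathsf D\Pi$, and its rank is at most $n$.

After multiplication by $2/\bar D$, this matrix differs from $I$ entrywise by at most $1/N+4b/\bar D$. Alon's theorem gives $L/n\le Cb^2\log(1/b)$ for large $n$. Let $b\to0$.
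\end{proof}

\section{Conclusions}

A chaotic network of width $n$ has two geometric depth scales. For $L\ll\sqrt n$, the mean-field metric, curvature and distances are correct on the whole input manifold. At $L\asymp\sqrt n$ all three laws fail at exceptional inputs, by the amounts given in Theorems 1--3. Equal spacing of separated inputs persists for all $L\ll n$, and it ends when the output space no longer has room for it. No conflict with continuity arises, because equal spacing concerns only pairs above the resolution $\chi^{-L/2}$.

Our proofs use Gaussian weights, equal widths, a fixed input dimension and $\chi>1$. They do not cover the edge of chaos or narrowing layers. The comparison with branching random walks suggests a logarithmic second-order term in Theorem \ref{metric}, which we have not established.

\section*{Appendix I: Mean-field formulas}

Write $\psi=\psi(0)+\psi_o$ with $\psi_o$ odd. For $u>0$ we have $0<u\psi_o'(u)\le\psi_o(u)$. Hence
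\[
0<qQ'(q)=\E[u\psi_o\psi_o']\le\E\psi_o^2<Q(q).
\]
So $\log Q$ is a strict contraction in $\log q$ on compact intervals. As $Q$ is bounded above and below, it has a unique fixed point, and $0<\alpha<1$. Since $\psi'^2$ is nonincreasing in $|u|$, we have $\chi_1'\le0$.

Gaussian differentiation gives $\xi'(D)=\E[\psi'(u)\psi'(u')]>0$. In terms of the correlation $r=1-D/(2\bar q)$, the Hermite expansion turns $\xi$ into
\[
f(r)=f_0+\sum_{k\ \mathrm{odd}}f_kr^k,\qquad f_0>0,\quad f_k\ge0,\quad f(1)=1,\quad f'(1)=\chi>1 .
\]
By convexity, $f$ has exactly one fixed point in $[0,1)$, and its slope there is less than one. On $[-1,0]$ we have $f(r)\ge f_0+(1-f_0)r>r$. Since $f$ is increasing, the fixed point attracts $[-1,1)$.

The properties of $\Psi$ follow from Koenigs' linearization of the smooth map $\xi$ at its repelling fixed point $0$. The relation $\Psi(\chi r)=\xi(\Psi(r))$ extends them to all $r>0$.

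When $\varphi$ is the standard normal distribution function, direct integration gives
\begin{gather*}
\chi_1(q)=\frac{\sigma^2}{2\pi\sqrt{1+2q}},\qquad \chi_2(q)=\frac{\sigma^2q}{2\pi(1+2q)^{3/2}},\\
\E A^2=\frac{1+2\bar q}{\sqrt{1+4\bar q}},\qquad \|\psi''\|_\infty^2=\frac{\sigma^2}{2\pi e}.
\end{gather*}
Since $\bar q\le\sigma_b^2+\sigma^2$, this network is chaotic for all large $\sigma$.

\section*{Appendix II: Sampling errors}

A \emph{configuration} consists of two chords and an orthogonal matrix $O$. Let $x$ and $v$ belong to the first chord. At layer $t$ we attach the following bounded vectors to the configuration: $h^t$ at both base points, both directions $e_t$, the Gram--Schmidt frame of $J_t(x)O$, and $a_t/(1+|a_t|)$. Let $\zeta_i$ list their inner products with $w_i^{t+1}$.

Consider finitely many functions $f(\zeta,\delta_t)$ with $|f|\le C(1+|\zeta|^2)$ and with local Lipschitz constant at most $C(1+|\zeta|^4)$. They may depend on $n$, provided that $C$ does not. Let $\eta_{t+1}$ be the largest absolute sampling error of the $\av f$.

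Every sampling error used in the text is of this form after two normalizations. We divide $y$ by $1+|a_t|$, and we divide the truncated cubic and quartic functions of Section 5 by $\ell^2$.

\medskip
\noindent\textbf{Sampling Lemma.}\quad There is a constant $C_0$ such that, with probability tending to one, all configurations satisfy
\[
\sum_{t\le L}\eta_t^2\le\eps^2=C_0^2L/n,
\]
and in every layer $|\zeta_i|\le C_0\sqrt L$ and $c\le S_t\le C$.

\begin{proof}
Fix a configuration. Bernstein's inequality gives
\[
\Pr(\eta_t>r\mid\cF_{t-1})\le Ce^{-cn\min(r^2,r)}.
\]
With a smaller $c$, it follows that $\E[e^{cn\min(\eta_t^2,1)}\mid\cF_{t-1}]\le C$. Since $\eps\to0$,
\[
\Pr\Big(\sum_t\eta_t^2>\eps^2/4\Big)\le C^Le^{-cC_0^2L/4}.
\]
The probability that some $|\zeta_i|$ exceeds $C_0\sqrt L/2$ is at most $CnL\,e^{-cC_0^2L}$.

Configurations form a compact subset of a Euclidean space of fixed dimension. A net of mesh $e^{-KL}$ has at most $e^{CKL}$ points. For any $K$, both bounds therefore hold on the net once $C_0$ is large.

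We also require every matrix with rows $w_i^t$ to have norm at most $3\sqrt n$. This fails with probability at most $Le^{-cn}$. The first three derivatives of a layer map are then bounded by $C$, $C\sqrt n$ and $Cn$. By the chain rule, those of $h^t$ are bounded by $nC^t\le e^{CL}$.

By compactness and $\psi'>0$, the conditional expectation of $\Phi^2$ in \eqref{exact} lies between two positive constants. Call the lower one $2c_0$. We extend the bounds from the net by induction on the layer.

Suppose that $S_k\ge c_0$ for all chords and all $k\le t$. Then $|c_k|$ and the least singular value of $J_k$ are at least $e^{-CL}$. So the attached vectors up to layer $t$ are $e^{CL}$-Lipschitz in the configuration. The same then holds for the $\zeta_i$ and the sampling errors up to layer $t+1$. This $C$ depends on neither $K$ nor $C_0$.

Take $K>C+1$. The bounds up to layer $t+1$ pass from the net to all configurations, with $\eps$ and $C_0\sqrt L$ in place of their halves. In particular $S_{t+1}\ge2c_0-\eps\ge c_0$ and $S_{t+1}\le C$. This completes the induction.
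\end{proof}

\section*{Appendix III: Comparison with a branching random walk}

The next lemma applies Lindeberg's replacement and the Sudakov--Fernique interpolation one layer at a time. The use of a soft maximum for these two steps follows Chatterjee (2005) and Chernozhukov, Chetverikov \& Kato (2013). The Gaussian field with which we compare in Section 4 is Derrida's (1985) generalized random energy model.

\medskip
\noindent\textbf{Comparison Lemma.}\quad Let $\cY$ be a deterministic finite set with $\log|\cY|=O(L)$. Given $\cF_{t-1}$, let $Z_t\in\mathbb R^{\cY}$ be $n^{-1/2}$ times a sum of $n$ independent, centred, $\cF_t$-measurable vectors with uniformly subexponential coordinates. Let $G_1,\dots,G_L$ be independent centred Gaussian vectors with bounded variances, independent of $\cF_L$. Suppose that, with probability $1-o(1)$, for all $t,x,x'$,
\[
\E[(Z_t(x)-Z_t(x'))^2\mid\cF_{t-1}]\ge\E(G_t(x)-G_t(x'))^2 .
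\]
Then $\E\max\sum_tZ_t\ge\E\max\sum_tG_t-o(L)$.

\begin{proof}
Fix $\theta>0$ and put $F(y)=\theta^{-1}\log\sum_xe^{\theta y_x}$. Then $0\le F(y)-\max_xy_x\le CL/\theta$. Let $\pi_y$ be the probability measure on $\cY$ proportional to $e^{\theta y_x}$.

It suffices to show that replacing $Z_t$ by $G_t$ in
\[
\E F\Big(\sum_{k\le t}Z_k+\sum_{k>t}G_k\Big)
\]
increases this expectation by at most $o(1)$, uniformly in $t$. The lemma then follows by summing over $t$ and letting $\theta\to\infty$. Condition on $\cF_{t-1}$ and on the later $G_k$, so that the other terms form a fixed vector.

First replace the $n$ summands of $Z_t$, one by one, by Gaussians with the same covariance. Let $a$ be the summand being exchanged, including its factor $n^{-1/2}$. Let $y$ be the sum of all the other terms, which is independent of $a$. The third derivative of $r\mapsto F(y+ra)$ is $\theta^2$ times a third cumulant under $\pi_{y+ra}$. By Jensen's inequality its absolute value is at most
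\[
8\theta^2\,\pi_{y+ra}(|a|^3)\le8\theta^2\,\pi_y\big(|a|^3e^{\theta ra}\big)\,\pi_y\big(e^{-\theta ra}\big),\qquad0\le r\le1 .
\]
The right side is an average of terms that each involve two coordinates of $a$. Its expectation is $O(n^{-3/2})$ by the Cauchy--Schwarz inequality, whatever the size of $\cY$. The $n$ replacements thus cost $O(n^{-1/2})$.

Let $Z'$ be the resulting Gaussian vector, and let $y$ now be the fixed vector. The derivative in $r$ of $\E F(y+\sqrt r\,Z'+\sqrt{1-r}\,G_t)$ is
\[
\frac\theta4\sum_{x,x'}\E[\pi(x)\pi(x')]\,\Big\{\E(Z'(x)-Z'(x'))^2-\E(G_t(x)-G_t(x'))^2\Big\},
\]
where $\pi$ is taken at the interpolated point. It is nonnegative when the hypothesis holds at layer $t$. On the complementary $\cF_{t-1}$-measurable event, Jensen's inequality gives $\E F(y+Z')\ge F(y)$ and $\E F(y+G_t)\le F(y)+C\theta$. That event has probability $o(1)$, so it costs $o(1)$.
\end{proof}

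\section*{References}
\begin{description}\setlength{\itemsep}{0pt}
\item N.~Alon (2009). Perturbed identity matrices have high rank: proof and applications. \emph{Combin.\ Probab.\ Comput.} 18.
\item S.~Amari, R.~Karakida and M.~Oizumi (2018). Statistical neurodynamics of deep networks: geometry of signal spaces. arXiv:1808.07169.
\item S.~Buchanan, D.~Gilboa and J.~Wright (2021). Deep networks and the multiple manifold problem. \emph{ICLR}; arXiv:2008.11245.
\item A.~Caesar (2026). Finite-width shift of the edge of chaos in deep neural networks. arXiv:2611.06582.
\item S.~Chatterjee (2005). An error bound in the Sudakov--Fernique inequality. arXiv preprint.
\item V.~Chernozhukov, D.~Chetverikov and K.~Kato (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann.\ Statist.} 41.
\item B.~Derrida (1985). A generalization of the random energy model which includes correlations between energies. \emph{J.\ Physique Lett.} 46.
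\item S.~Dirksen, P.~Finke, P.~Geuchen, D.~St\"oger and F.~Voigtlaender (2025). Optimal estimates for the $\ell^p$-Lipschitz constants of deep random ReLU neural networks. arXiv:2506.19695.
\item S.~Favaro, B.~Hanin, D.~Marinucci, I.~Nourdin and G.~Peccati (2023). Quantitative CLTs in deep neural networks. arXiv preprint.
\item B.~Hanin (2022). Random fully connected neural networks as perturbatively solvable hierarchies. arXiv:2204.01058.
\item B.~Hanin and M.~Nica (2020). Products of many large random matrices and gradients in deep neural networks. \emph{Commun.\ Math.\ Phys.} 376.
\item M.~Li, M.~Nica and D.~Roy (2022). The neural covariance SDE: shaped infinite depth-and-width networks at initialization. \emph{NeurIPS}.
\item B.~Poole, S.~Lahiri, M.~Raghu, J.~Sohl-Dickstein and S.~Ganguli (2016). Exponential expressivity in deep neural networks through transient chaos. \emph{NeurIPS}; arXiv:1606.05340.
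\item D.~Roberts, S.~Yaida and B.~Hanin (2022). \emph{The Principles of Deep Learning Theory}. Cambridge University Press.
\item J.~Zhou, P.~Wang, D.~Wagner, Y.~Lei, M.~Kloft and Y.~Ying (2026). Minimax-optimal generalization bounds for smooth deep neural networks trained by (stochastic) gradient descent. arXiv:2606.06772.
\end{description}

\end{document}
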